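\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf A short proof of posterior contraction\\ in group sparse logit models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorems of \citet{jeong2020} on effective group size and posterior contraction in multi-category logit models.
The sum of three linear inequalities gives a single upper envelope for the posterior density, which controls the model size, the prediction error and the $\ell_{2,1}$-error at once.
The argument needs no self-concordance theory, decoupling inequality or small ball estimate, and no second analysis of the posterior on sparse vectors.
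It also proves more: the uniform compatibility number disappears from both the hypothesis and the rates.
\end{abstract}

\section{Introduction}

Contraction rates for sparse Bayesian regression are commonly proved in two stages \citep[e.g.,][]{castillo2015,atchade2017}.
One first shows that the posterior lives on small models. One then analyzes the posterior again on those models, under a condition that makes the design invertible on sparse vectors.
We show that one stage is enough for the group sparse logit models of \citet{jeong2020}.

The observations are independent responses $Z_1,\dots,Z_n\in\{0,\dots,m-1\}$, $m\ge2$, with
\begin{align}
\log \frac{\mathbb{P}(Z_i=\ell)}{\mathbb{P}(Z_i=0)} = (X_i\beta)_\ell, \quad \ell=1,\dots, m-1,
\label{eqn:model}
\end{align}
where the matrices $X_i\in\mathbb R^{(m-1)\times d}$ are known. The coordinates of $\beta\in\mathbb R^d$ are divided into $p$ groups, few of which are active.
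Binary logistic regression, the multinomial logit model and the conditional logit model all have this form.

The direct analysis of the posterior ratio for priors with Laplace slabs is due to \citet{castillo2015}, who treated linear regression.
For binary responses, \citet{atchade2017} combined their ideas with tests and with the self-concordance bounds of \citet{bach2010}, and \citet{ray2020} obtained corresponding results for variational approximations.
\citet{jeong2020} avoided the tests, sharpened the rates, and covered model \eqref{eqn:model} under group sparsity with no direct restriction on the size of the coefficients.
Other work on sparse generalized linear models addresses contraction \citep{jeongghosal2021}, selection \citep{lee2025} and normal approximation \citep{li2026}, for scalar responses and under different assumptions.
The original proof is the only one we know of for the theorems of \citet{jeong2020}, and it is our point of comparison.

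Our argument rests on the observation that the slab is steep enough to dominate the score, so the posterior can be treated like the lasso.
For the lasso, one inequality bounds the prediction and $\ell_1$-errors together, with no need to know that the estimator is sparse \citep[Chapter~6]{buhlmann2011}; \citet{dalalyan2018} proved a prediction bound of this kind for a low-temperature pseudo-posterior in the linear model.
The obstacle in logit models is that the likelihood loses its curvature far from the truth.
We deal with this by replacing the curvature bound with one of its tangent planes.
Every term in the logarithm of the posterior density then has a bound that is linear in the two errors and valid on all of $\mathbb R^d$, and it remains to add these bounds and integrate.

Section~\ref{sec:setup} fixes the notation and the prior. Section~\ref{sec:rates} states the results and compares them, and their proofs, with the original ones. Section~\ref{sec:proofs} contains the proofs, which rely on no result from the papers cited above. Section~\ref{sec:disc} closes with a brief discussion.

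\section{Setup and prior specification}
\label{sec:setup}

\subsection{Notation}

The setting is that of \citet{jeong2020}.
Let $G_1,\dots,G_p$ partition $\{1,\dots,d\}$, and put $g_j=|G_j|$, $\overline g=\max_j g_j$ and
\[
L=\max\{\log p,\ \overline g\log n\}.
\]
The block of $\beta$ indexed by $G_j$ is $\beta_j$, and $s_\beta$ is the number of nonzero blocks.
For $S\subset\{1,\dots,p\}$, write $\beta_S=(\beta_j)_{j\in S}$, $d_S=\sum_{j\in S}g_j$ and $\|\beta_S\|_{2,1}=\sum_{j\in S}\|\beta_j\|_2$.
For a matrix $B$ with $d$ columns, $B_{\cdot j}$ consists of the columns in $G_j$, and $\|B\|_\ast$ is the largest of the spectral norms of $B_{\cdot1},\dots,B_{\cdot p}$. Thus $\|B\beta\|_2\le\|B\|_\ast\|\beta\|_{2,1}$.

Put $Y_i=(\mathbf 1\{Z_i=\ell\})_{1\le \ell\le m-1}$, and stack the $Y_i$ and the $X_i$ into a vector $Y$ and a matrix $X\neq0$. The likelihood is $f_\beta^n$.
The true parameter $\beta_0$ has set of active groups $S_0$, of size $s_0\ge1$ (for $s_0=0$ see Remark~\ref{rmk:null}).
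We write $f_0^n$, $\mathbb P_0$ and $\mathbb E_0$ for the true likelihood, probability and expectation, and $\mu$ and $W$ for the true mean and covariance matrix of $Y$.
The design enters through
\begin{align*}
\phi(S)&=\inf\bigg\{\frac{\|W^{1/2}Xu\|_2\sqrt{|S|}}{\|X\|_\ast\|u\|_{2,1}}:\ \|u_{S^c}\|_{2,1}\le7\|u_S\|_{2,1},\ u_S\ne0\bigg\},\\
\psi_1(s)&=\inf_{1\le s_u\le s}\frac{\|W^{1/2}Xu\|_2\sqrt{s_u}}{\|X\|_\ast\|u\|_{2,1}},\qquad
\psi_2(s)=\inf_{1\le s_u\le s}\frac{\|W^{1/2}Xu\|_2}{\|X\|_\ast\|u\|_2}.
\end{align*}
For nonempty $S$ and $s\ge1$,
\begin{align}
\phi(S)\le1,\qquad \psi_1(s)\le1.
\label{eqn:one}
\end{align}
Indeed, $\|Y_i\|_2\le1$ gives $W\preceq I$. If the blocks $u_j$, $j\in S$, are unit vectors with independent random signs and $u_{S^c}=0$, then $\|u\|_{2,1}=|S|$ and $\mathbb E\|Xu\|_2^2\le|S|\,\|X\|_\ast^2$. Some choice of signs therefore gives the first bound, and a single block gives the second.

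\subsection{Prior specification}
\label{sec:prior}

The prior is the mixture
\[
d\Pi(\beta)=\sum_{S\subset\{1,\dots,p\}}\pi_p(|S|)\binom{p}{|S|}^{-1}h_S(\beta_S)\,d\beta_S\otimes\delta_0(d\beta_{S^c}).
\]
For fixed constants $A_1,\dots,A_4>0$, the weights satisfy
\begin{align}
A_1e^{-A_3L}\le\frac{\pi_p(s)}{\pi_p(s-1)}\le A_2e^{-A_4L},\quad s=1,\dots,p,
\label{eqn:sprior}
\end{align}
and the slab density is
\[
h_S(\beta_S)=c_S\lambda^{d_S}e^{-\lambda\|\beta_S\|_{2,1}},\qquad \lambda=8\|X\|_\ast\sqrt L.
\]
Here $c_S$ is the normalizing constant, so by scaling $c_S\int e^{-t\|\beta_S\|_{2,1}}d\beta_S=t^{-d_S}$ for every $t>0$.
Under $h_S$ the blocks are independent and symmetric. In polar coordinates, $\|\beta_j\|_2$ has density proportional to $x^{g_j-1}e^{-\lambda x}$, and hence second moment $g_j(g_j+1)/\lambda^2$.

\section{Posterior contraction rates}
\label{sec:rates}

\subsection{Main results}

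Everything except $A_1,\dots,A_4$ may vary with $n$. Define
\[
\mathcal B_1(M)=\Big\{\beta_0:\ s_0\sqrt L\max_i\|X_i\|_\ast\le M\phi^2(S_0)\|X\|_\ast\Big\},\qquad
\xi_0=s_0+\frac{1}{A_4}\Big(4+\frac{100}{\phi^2(S_0)}\Big)s_0.
\]
Both theorems concern model \eqref{eqn:model} with the prior of Section~\ref{sec:prior}. Their bounds tend to zero because $e^{-L/2}\le n^{-1/2}$.

\begin{theorem}[Effective group size]
\label{thm:dim}
Let $M_2>3$. For all $n$ larger than a number depending only on $A_2$, $A_4$ and $M_2$,
\[
\sup_{\beta_0\in\mathcal B_1(1/98)}\mathbb E_0\Pi\bigg\{\beta: s_\beta>s_0+\frac{M_2}{A_4}\Big(1+\frac{33}{\phi^2(S_0)}\Big)s_0\,\bigg|\,Y\bigg\}\le3e^{-L/2}.
\]
\end{theorem}

\begin{theorem}[Posterior contraction]
\label{thm:con}
Let $M_4=2(A_3+103)$, and let $\mathcal C(\beta_0)$ be the set of $\beta$ that satisfy all of
\begin{align}
\|W^{1/2}X(\beta-\beta_0)\|_2&\le\frac{M_4\sqrt{s_0L}}{\phi(S_0)},\label{eqn:pred}\\
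\|\beta-\beta_0\|_2&\le\frac{M_4\sqrt{s_0L}}{\psi_2(\xi_0+s_0)\phi(S_0)\|X\|_\ast},\label{eqn:l2}\\
\|\beta-\beta_0\|_{2,1}&\le\frac{M_4s_0\sqrt L}{\phi^2(S_0)\|X\|_\ast},\label{eqn:l21}
\end{align}
where \eqref{eqn:l2} is void if $\psi_2(\xi_0+s_0)=0$. For all $n$ larger than a number depending only on $A_1,\dots,A_4$,
\[
\sup_{\beta_0\in\mathcal B_1(1/98)}\mathbb E_0\Pi\{\beta\notin\mathcal C(\beta_0)\mid Y\}\le5e^{-L/2}.
\]
\end{theorem}

\subsection{Comparison to \citet{jeong2020}}

Theorem~\ref{thm:dim} is Theorem~1 of \citet{jeong2020}, with the same threshold and with the unspecified constant there equal to $1/98$.
Theorem~2 of that paper asserts contraction with the radii in \eqref{eqn:pred}, \eqref{eqn:l2} and \eqref{eqn:l21} divided by $\psi_1$, $\psi_1$ and $\psi_1^2$, respectively, where $\psi_1=\psi_1(\xi_0+s_0)$. It does so uniformly over
\[
\mathcal B_2(M_3)=\Big\{\beta_0:\ s_0\sqrt L\max_i\|X_i\|_\ast\le M_3\psi_1^2\phi^2(S_0)\|X\|_\ast\Big\}
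\]
for some $M_3,M_4>0$.
By \eqref{eqn:one}, those radii are at least as large as ours and $\mathcal B_2(M_3)\subset\mathcal B_1(M_3)$. Hence Theorem~\ref{thm:con} implies all three original assertions, with $M_3=1/98$.

\begin{remark}[The improvement is strict]
Take $m=2$, $\overline g=1$, $p\ge3$ and $n$ even. Let the first column of $X$ be $(1,\dots,1)^T$, let all the others be $(1,-1,\dots,1,-1)^T$, and let $\beta_0=(1,0,\dots,0)^T$.
Two columns coincide, so $\psi_1=0$ and $\beta_0$ lies in no set $\mathcal B_2(M_3)$.
However, $W=wI$ with $w=e/(1+e)^2$, and orthogonality gives $\phi(S_0)\ge\sqrt w/8$. Theorem~\ref{thm:con} thus yields the $\ell_1$-rate $\sqrt{L/n}$ whenever $\log p=o(n)$.
\end{remark}

We keep the framework of \citet{castillo2015} and \citet{jeong2020}, in which the posterior ratio is bounded on an event where the score is small. The main saving is in the numerator.
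The original proof estimates it twice, once with $\phi$ for the group size and once with $\psi_1$ for the rates, and maximizes a rational function each time.
Here it is estimated once, in Lemma~\ref{lmm:env}, and both theorems follow by summing a geometric series.

The supporting results are also reduced. The original likelihood bounds use a third derivative calculation, a proposition of \citet{bach2010} and a result on the spectrum of multinomial covariance matrices. The score bound uses an inequality for quadratic forms, proved by decoupling. The denominator bound uses a small ball estimate that requires $d_{S_0}\le n$.
Below, all three bounds come from one elementary comparison of variances.

\section{Proofs of the main results}
\label{sec:proofs}

The model, the prior and the theorems are invariant under $(X,\beta,\beta_0)\mapsto(X/c,c\beta,c\beta_0)$ for $c>0$. We may therefore assume that $\|X\|_\ast=1$, so that $\lambda=8\sqrt L$. We take $n\ge16$, so that $\overline g\le L$ and $16^{\overline g}\le e^L$. Put
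\[
u=\beta-\beta_0,\quad q(u)=\|W^{1/2}Xu\|_2,\quad \zeta=X^T(Y-\mu),\quad \kappa=\max_i\|X_i\|_\ast,\quad \varepsilon=\frac{\sqrt{s_0L}}{\phi(S_0)}.
\]
By \eqref{eqn:one}, $\varepsilon^2\ge s_0L\ge L$. The hypothesis $\beta_0\in\mathcal B_1(1/98)$ reads
\begin{align}
98\,\varepsilon^2\kappa\le\sqrt L.
\label{eqn:hyp}
\end{align}

\subsection{Preliminaries}

\subsubsection{The likelihood ratio}

As a function of $Y$, the likelihood ratio is proportional to $e^{Y^TXu}$, and it has mean one under $\mathbb P_0$. Hence
\begin{align}
\frac{f_\beta^n}{f_0^n}(Y)=e^{\zeta^Tu-K(u)},\qquad K(u)=\log\mathbb E_0e^{\zeta^Tu}.
\label{eqn:lr}
\end{align}
The upper bound below is the lemma of \citet{hoeffding1963}. Its usual proof by exponential tilting also gives the lower bound, which is of the type found in \citet{barron1991} and \citet{bach2010}.

\begin{lemma}
\label{lmm:K}
For every $u\in\mathbb R^d$,
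\[
\frac{q(u)^2}{2+2\kappa\|u\|_{2,1}}\le K(u)\le\frac14\|Xu\|_2^2.
\]
\end{lemma}

\begin{proof}
Fix $i$. Since $Y_i$ is zero or a coordinate vector, $T=(Y_i-\mathbb E_0Y_i)^TX_iu$ takes values in an interval of length $r=\sqrt2\|X_iu\|_2\le2\kappa\|u\|_{2,1}$.
Let $k(t)=\log\mathbb E_0e^{tT}$ for $0\le t\le1$. Then $k''(t)$ is the variance of $T$ under the law with $\mathbb P_0$-density $e^{tT-k(t)}\ge e^{-tr}\ge(1-t)^r$.
A variance is the minimum over $c$ of the mean of $(T-c)^2$, so
\[
(1-t)^r\,\mathrm{Var}_0(T)\le k''(t)\le r^2/4.
\]
As $k(0)=k'(0)=0$, we have $k(1)=\int_0^1(1-t)k''(t)\,dt$, which therefore lies between $\mathrm{Var}_0(T)/(2+r)$ and $r^2/8$. Sum over $i$, using independence.
\end{proof}

\subsubsection{The score}

Let $\mathcal T_n=\{\max_j\|\zeta_j\|_2\le2\sqrt L\}$. We control this event by Gaussian averaging, as in \citet{hsu2012}.

\begin{lemma}
\label{lmm:score}
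$\mathbb P_0(\mathcal T_n^c)\le e^{-L/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lmm:K}, $\mathbb E_0e^{v^T\zeta_j}\le e^{\|v\|_2^2/4}$ for all $v\in\mathbb R^{g_j}$. Averaging over a standard normal $v$ gives $\mathbb E_0e^{\|\zeta_j\|_2^2/2}\le2^{g_j/2}\le e^{L/2}$. By Markov's inequality, $\mathbb P_0(\mathcal T_n^c)\le pe^{L/2}e^{-2L}\le e^{-L/2}$.
\end{proof}

\subsubsection{The denominator of the posterior}

Shifting the slab and applying Jensen's inequality is a device of \citet{castillo2015}. We apply the inequality to the whole exponent.

\begin{lemma}
\label{lmm:den}
For every $Y$, $\displaystyle\int\frac{f_\beta^n}{f_0^n}(Y)\,d\Pi(\beta)\ge\pi_p(s_0)\,e^{-\lambda\|\beta_0\|_{2,1}-2s_0L}$.
\end{lemma}

\begin{proof}
Let $V_{S_0}$ have density $h_{S_0}$, let $V_{S_0^c}=0$, and let $\mathbb E$ denote expectation over $V$.
Keep only the term $S=S_0$ of the prior, and substitute $\beta=\beta_0+V$. By the triangle inequality, $\binom p{s_0}\le e^{s_0L}$ and Jensen's inequality, the integral is at least
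\[
\pi_p(s_0)e^{-\lambda\|\beta_0\|_{2,1}-s_0L}\,\mathbb Ee^{\zeta^TV-K(V)}\ge\pi_p(s_0)e^{-\lambda\|\beta_0\|_{2,1}-s_0L-\mathbb EK(V)}.
\]
The blocks of $V$ are independent and centered, so Lemma~\ref{lmm:K} gives
$\mathbb EK(V)\le\sum_{j\in S_0}\mathbb E\|V_j\|_2^2\le s_0\overline g(\overline g+1)/(64L)\le s_0L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim} and Theorem~\ref{thm:con}}

Both theorems come from the next lemma. Put
\[
\Delta(u)=\tfrac12\big\{\varepsilon q(u)+\sqrt L\|u\|_{2,1}\big\},\qquad a_s=16^{s\overline g}\pi_p(s).
\]

\begin{lemma}
\label{lmm:env}
Assume \eqref{eqn:hyp}. On $\mathcal T_n$, for $s=0,\dots,p$,
\[
\int_{s_\beta=s}e^{\Delta(\beta-\beta_0)}\,d\Pi(\beta\mid Y)\le\frac{a_s}{a_{s_0}}\,e^{3s_0L+98\varepsilon^2}.
\]
\end{lemma}

\begin{proof}
On $\mathcal T_n$, the following inequalities hold for every $\beta\in\mathbb R^d$:
\begin{align}
\zeta^Tu&\le2\sqrt L\|u\|_{2,1},\label{eqn:a}\\
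\lambda\|\beta_0\|_{2,1}-\lambda\|\beta\|_{2,1}&\le12\varepsilon q(u)-4\sqrt L\|u\|_{2,1},\label{eqn:b}\\
-K(u)&\le98\varepsilon^2-14\varepsilon q(u)+\sqrt L\|u\|_{2,1}.\label{eqn:c}
\end{align}
Inequality \eqref{eqn:a} is the Cauchy--Schwarz inequality in each block.
By the triangle inequality, the left side of \eqref{eqn:b} is at most
\[
8\sqrt L\big(\|u_{S_0}\|_{2,1}-\|u_{S_0^c}\|_{2,1}\big)=12\sqrt L\big[\|u_{S_0}\|_{2,1}-\tfrac13\|u_{S_0^c}\|_{2,1}\big]-4\sqrt L\|u\|_{2,1}.
\]
Whenever the square bracket is positive, $u$ lies in the cone defining $\phi(S_0)$, and the bracket is at most $\|u\|_{2,1}\le\sqrt{s_0}\,q(u)/\phi(S_0)$. This proves \eqref{eqn:b}.
For \eqref{eqn:c}, apply the tangent plane inequality $x^2/y\ge2cx-c^2y$, $y>0$, with $c=7\varepsilon$ to the lower bound of Lemma~\ref{lmm:K}. It gives $K(u)\ge14\varepsilon q(u)-98\varepsilon^2(1+\kappa\|u\|_{2,1})$, and \eqref{eqn:c} follows from \eqref{eqn:hyp}.

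The three right sides add up to
\[
98\varepsilon^2-2\varepsilon q(u)-\sqrt L\|u\|_{2,1}\le98\varepsilon^2-\Delta(u)-\frac\lambda{16}\|u\|_{2,1}.
\]
In view of \eqref{eqn:lr}, we obtain the envelope
\[
e^{\Delta(u)}\frac{f_\beta^n}{f_0^n}(Y)\,h_S(\beta_S)\le e^{98\varepsilon^2-\lambda\|\beta_0\|_{2,1}}\cdot c_S\lambda^{d_S}e^{-(\lambda/16)\|u_S\|_{2,1}}
\]
for every $S$ and every $\beta$ with $\beta_{S^c}=0$.
The factor after the dot has integral $16^{d_S}\le16^{|S|\overline g}$ with respect to $\beta_S$. Summing over the sets $S$ of size $s$ with their prior weights,
\[
\int_{s_\beta=s}e^{\Delta(u)}\frac{f_\beta^n}{f_0^n}(Y)\,d\Pi(\beta)\le a_s\,e^{98\varepsilon^2-\lambda\|\beta_0\|_{2,1}}.
\]
Divide by the bound of Lemma~\ref{lmm:den}, and use $\pi_p(s_0)\ge e^{-s_0L}a_{s_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $A=3A_4/M_2<A_4$. Since $1\le\overline g\le L/\log n$, condition \eqref{eqn:sprior} gives, for large $n$,
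\begin{align}
a_s/a_{s-1}\le16^{\overline g}A_2e^{-A_4L}\le e^{-AL}\le1/2,\quad s=1,\dots,p.
\label{eqn:geo}
\end{align}
Let $R=M_2A_4^{-1}\{1+33/\phi^2(S_0)\}s_0$, so that $ALR=3s_0L+99\varepsilon^2$. As $\Delta\ge0$, summing Lemma~\ref{lmm:env} over $s>s_0+R$ shows that, on $\mathcal T_n$,
\begin{align}
\Pi(s_\beta>s_0+R\mid Y)\le2e^{-ALR}e^{3s_0L+98\varepsilon^2}=2e^{-\varepsilon^2}\le2e^{-L}.
\label{eqn:dim}
\end{align}
Lemma~\ref{lmm:score} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
Take $n$ so large that \eqref{eqn:geo} holds with $M_2=100/33$ and that $A_1\ge 1/n\ge e^{-L}$.
By \eqref{eqn:geo} and the lower bound in \eqref{eqn:sprior}, $\sum_sa_s\le2a_0\le2e^{(A_3+1)s_0L}a_{s_0}$.
Sum Lemma~\ref{lmm:env} over all $s$ and use $s_0L\le\varepsilon^2$ to get, on $\mathcal T_n$,
\[
\int e^{\Delta(\beta-\beta_0)}\,d\Pi(\beta\mid Y)\le2e^{(A_3+102)\varepsilon^2}.
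\]
By Markov's inequality, outside a set of posterior mass at most $2e^{-\varepsilon^2}\le2e^{-L}$,
\[
\varepsilon q(u)+\sqrt L\|u\|_{2,1}=2\Delta(u)\le M_4\varepsilon^2.
\]
This gives \eqref{eqn:pred} and \eqref{eqn:l21}.
Our choice of $M_2$ makes $s_0+R\le\xi_0$. So by \eqref{eqn:dim}, $s_u\le\xi_0+s_0$ outside a further set of posterior mass at most $2e^{-L}$. For such $u$ we have $\psi_2(\xi_0+s_0)\|u\|_2\le q(u)$, and \eqref{eqn:l2} follows from \eqref{eqn:pred}.
With Lemma~\ref{lmm:score}, the expected posterior mass outside $\mathcal C(\beta_0)$ is at most $4e^{-L}+e^{-L/2}$.
\end{proof}

\begin{remark}[Zero signal]
\label{rmk:null}
If $s_0=0$, the four lemmas hold with $\varepsilon=0$. Summing over $s\ge1$ then gives $\mathbb E_0\Pi(\beta\ne\beta_0\mid Y)\le2e^{-AL}+e^{-L/2}\to0$.
\end{remark}

\section{Discussion}
\label{sec:disc}

For this prior, the prediction and $\ell_{2,1}$-rates hold under the same compatibility condition as the bound on the group size, and their proof does not use that bound. Sparsity of the posterior is used only in the last step, to pass from the prediction error to the $\ell_2$-error.

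The argument depends on the size of $\lambda$, because the negative term in \eqref{eqn:b} must outweigh the score in \eqref{eqn:a}. It therefore says nothing about the much flatter slabs that \citet{castillo2015} allow in linear regression, which are also outside the scope of \citet{jeong2020}. As in that paper, the rates depend on the size of the largest group even when this group is inactive.

\end{document}
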